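\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\qq}{{\mathfrak q}}
\newcommand{\ttt}{{\mathfrak t}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\DD}{{\mathfrak D}}
\newcommand{\Nm}{{\mathbf N}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rem}{rem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{notationassumptions}[theorem]{Notation and Assumptions}
\numberwithin{equation}{section}

\title[C.e.\ subsets of rings of integral functions]{A short proof that c.e.\ subsets of rings of integral functions over number fields are Diophantine}
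\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miller and Shlapentokh proved that c.e.\ sets are Diophantine over every ring of $\calS$-integers of a one-variable function field over a number field. We give a short, self-contained proof, based on the following two facts.
\begin{enumerate}
\item Every polynomial in $\Z[T]$ can be obtained from a finite geometric series of powers of $T$ by two divisions with remainder.
\item For a suitable unit $T$ in a quadratic extension of the ring, each of the two remainders is singled out in its residue class by one quaternion norm equation.
\end{enumerate}
The deepest results used are the Davis--Putnam--Robinson--Matiyasevich theorem, the Riemann--Roch theorem and the Hasse--Minkowski theorem.
\end{abstract}

\maketitle

\section{Introduction}

The work of Martin Davis, Hilary Putnam, Julia Robinson and Yuri Matiyasevich that settled Hilbert's Tenth Problem also identified the sets of integers that can be defined existentially by polynomial equations. They are exactly the computably enumerable (c.e.) sets. We refer to this as the DPRM theorem. The following notion lets one ask for the same description over other rings.

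\begin{definition}
A subset $W$ of $R^\ell$, where $R$ is a commutative ring, is \emph{Diophantine over $R$} if there is a polynomial $f$ with coefficients in $R$ such that
\[
W=\{\mathbf z\in R^\ell \mid \exists\, \mathbf y\in R^m:\ f(\mathbf z,\mathbf y)=0\}.
\]
\end{definition}

Jan Denef showed in \cite{DenZT} that c.e.\ sets are Diophantine over $\Z[T]$. Karim Zahidi extended this in \cite{Zah} to polynomial rings over rings of integers of totally real number fields, and Jeroen Demeyer extended it in \cite{Dem} to polynomial rings over number fields and their recursive subrings. Russell Miller and Alexandra Shlapentokh then passed from the affine line to an arbitrary smooth affine curve. Their theorem (\cite{MS}, Theorem 7.1) is the subject of this paper.

\begin{theorem}
\label{thm:main}
Let $K$ be a function field in one variable over a number field, let $\calS$ be a finite non-empty set of primes of $K$, and let $O_{K,\calS}$ be the ring of elements of $K$ with no poles outside $\calS$. Then for every $\ell\geq 1$, every c.e.\ subset of $O_{K,\calS}^{\,\ell}$ is Diophantine over $O_{K,\calS}$.
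\end{theorem}

The proof in \cite{MS} has five stages. First, a Pell equation defines $\Z$ and the powers of a unit $T$ in a quadratic extension. Second, valuation rings are shown to be Diophantine in the function field. This stage adapts the quadratic forms of Ki Hang Kim and Fred Roush from \cite{KR}, and it needs a dense Diophantine set of constants, which comes from work of Laurent Moret-Bailly (\cite{MB}) and Kirsten Eisentr\"ager (\cite{Eis}) on elliptic curves. Third, products of cyclotomic polynomials in $T$ are defined by means of norms and auxiliary primes. Fourth, $\Z[T]$ is defined using Demeyer's $T$-adic approximation by such products and the ``weak vertical method''. Fifth, Denef's theorem on $\Z[T]$ is applied. Karim Johannes Becher, Nicolas Daans and Philip Dittmann have since given in \cite{BDD} a uniform version of the second stage, based on a cohomological local-global principle of Kato.

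We keep a reduced form of the first stage (Section \ref{sec:powers}) and replace the other four by two short arguments. In Section \ref{sec:rem} we define division with remainder by one norm equation with fixed coefficients. In Section \ref{sec:codes} we show that two such divisions, applied to a geometric series, produce any given polynomial in $\Z[T]$. This is an analogue for polynomials of G\"odel's $\beta$-function. It defines $\Z[T]$ together with an enumeration of it, so Denef's theorem is no longer needed. The other results of \cite{MS}, on single-fold and finite-fold definitions and on valuation rings, are neither used nor reproved here.

Several ideas are borrowed, although we prove everything we take. The use of the Pell equation and of congruences to recover arithmetic on exponents is due to Denef (\cite{DenPell}). The choice of its parameter is Shlapentokh's (see \cite{MS}, Proposition 3.4). Detecting the parity of an order with an anisotropic form, and securing solvability by $p$-adic conditions on a polynomial, is the method of \cite{KR} and of \cite{MS}, Section 6. The descent in Lemma \ref{le:norm} is Euler's argument for four squares, and what it proves is a case of Proposition 3 of Yves Pourchet's paper \cite{Pou}. Obtaining all of $\Z[T]$ as remainders of special polynomials is Demeyer's idea, and the passage from a Diophantine enumeration to all c.e.\ sets comes from \cite{DenZT}. To the best of our knowledge, the coding in Proposition \ref{prop:codes} and the direct definition of remainders in Proposition \ref{prop:rem} are new.

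\section{Function Fields and Rings of $\calS$-integers}
\label{sec:fields}

All our function fields are finitely generated of transcendence degree one over $\Q$. A prime $\pp$ of such a field corresponds to a discrete valuation $\ord_\pp$ that is trivial on $\Q$ and has value group $\Z$. We set $\ord_\pp 0=\infty$. The residue field of a prime is a number field. The constants are the elements algebraic over $\Q$. A non-zero constant has order $0$ at every prime, while a non-constant element has at least one zero and at least one pole.

\begin{notationassumptions}\hfill
\begin{itemize}
\item Let $K$ and $\calS=\{\pp_1,\ldots,\pp_s\}$ be as in Theorem \ref{thm:main}, and let $R=O_{K,\calS}$.
\item Fix any bijection between $R$ and $\Z_{>0}$ under which addition and multiplication are computable. The term ``c.e.'' refers to this indexing.
\item For integer polynomials $g,h$ with $h$ monic, let $\rem(g,h)$ be the remainder of $g$ on division by $h$.
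\end{itemize}
\end{notationassumptions}

The classical results that we quote are stated in the Appendix.

\section{Defining the Powers of a Unit}
\label{sec:powers}

In this section we construct a unit $T$ in a quadratic extension of $R$ and transfer the DPRM theorem to its powers.

\subsection{The unit $T$}

\begin{lemma}
\label{le:x}
There exist an odd integer $\nu>0$ and $x\in R$ such that $\ord_{\pp_1}x=-\nu$ and $\ord_{\pp_i}x=1$ for $i=2,\ldots,s$.
\end{lemma}
\begin{proof}
Let $\DD=\nu\pp_1-\pp_2-\cdots-\pp_s$, with $\nu$ odd and large. By the Riemann--Roch theorem, $\calL(\DD-\pp_i)$ is a proper subspace of $\calL(\DD)$ for $i=1,\ldots,s$. A vector space over an infinite field is not a finite union of proper subspaces, so we can take $x\in\calL(\DD)$ outside all of them.
\end{proof}

Since $\nu$ is odd, $x$ is not a square in $K$. So over $R$ the conjunction of $f=0$ and $g=0$ is equivalent to $f^2-xg^2=0$, and their disjunction is equivalent to $fg=0$. We may therefore combine Diophantine conditions using ``and'', ``or'' and existential quantifiers.

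\begin{notation}\hfill
\begin{itemize}
\item Let $T$ satisfy $T^2-(x-2)T+1=0$, so that $x=T+2+T^{-1}=(T+1)^2/T$. Like $x$, the element $T$ is transcendental over $\Q$.
\item Let $L=K(T)$ and $R'=R[T]$. Note that $\Q[T,T^{-1}]\subseteq R'$.
\item Let $\calS'$ be the set of primes of $L$ above $\calS$. The elements of $R'$ are integral over $R$, so they have no poles outside $\calS'$.
\end{itemize}
\end{notation}

\begin{lemma}
\label{le:orders}
We have $[L:K]=2$. There are exactly two primes $\qq_0,\qq_\infty$ of $L$ above $\pp_1$, and exactly one prime $\ttt_i$ above $\pp_i$ for $i=2,\ldots,s$. Further,
\[
\ord_{\qq_0}T=\nu,\qquad \ord_{\qq_\infty}T=-\nu,\qquad \ord_{\ttt_i}(T+1)=1.
\]
\end{lemma}
\begin{proof}
Let $\qq_0$ be a zero and $\qq_\infty$ a pole of $T$. Every zero or pole of $T$ is a pole of $x=T+2+T^{-1}$, and hence lies above $\pp_1$. Thus $[L:K]=2$ and $\pp_1$ splits into $\qq_0$ and $\qq_\infty$. So $x$ has order $-\nu$ at both primes, which gives the orders of $T$.

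If $\ttt_i$ lies above $\pp_i$ with $i\geq 2$, then $\ord_{\ttt_i}T=0$, and so $2\ord_{\ttt_i}(T+1)=\ord_{\ttt_i}x$. The right side is the ramification index of $\ttt_i$ over $\pp_i$, which must therefore be $2$.
\end{proof}

By the lemma, $T-1$ has no zero in $\calS'$. Hence it has a zero outside $\calS'$, and every element of $(T-1)R'$ vanishes there. It follows that
\begin{equation}
\label{eq:const}
\text{the only constant in } (T-1)R' \text{ is } 0.
\end{equation}

We identify $R'=R\oplus RT$ with $R^2$, and call a subset of $(R')^\ell$ \emph{Diophantine} if it is Diophantine over $R$ as a subset of $R^{2\ell}$. In these coordinates the ring operations of $R'$ are given by polynomials over $R$. So is the conjugation $u\mapsto\bar u$ of $L/K$, which sends $T$ to $T^{-1}=x-2-T$. Equations and congruences over $R'$, possibly involving conjugation, are therefore Diophantine conditions.

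\subsection{Arithmetic on the exponents}

For $\mathbf n=(n_1,\ldots,n_\ell)\in\Z^\ell$ we write $T^{\mathbf n}=(T^{n_1},\ldots,T^{n_\ell})$. This tuple determines $\mathbf n$.

\begin{proposition}
\label{prop:powers}
If $V\subseteq\Z^\ell$ is c.e., then $\{T^{\mathbf n}\mid \mathbf n\in V\}$ is Diophantine.
\end{proposition}
\begin{proof}
Consider the Diophantine set
\[
U=\{u\in R' \mid u\bar u=1,\ u\equiv 1 \bmod (T-1)\},
\]
which contains $T^n$ for all $n\in\Z$. Let $u\in U$ and $j=\ord_{\qq_0}u$. Being a unit of $R'$, the element $u$ has order $0$ outside $\calS'$. Conjugation fixes each $\ttt_i$ and interchanges $\qq_0$ and $\qq_\infty$, so $u\bar u=1$ gives $\ord_{\ttt_i}u=0$ and $\ord_{\qq_\infty}u=-j$. Thus $u^\nu T^{-j}$ has no poles and is a constant. It is congruent to $1$ modulo $T-1$, so $u^\nu=T^j$ by \eqref{eq:const}. Consequently
\[
\{T^n\mid n\in\Z\}=\{T^iu^\nu \mid 0\leq i<\nu,\ u\in U\},
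\]
and this set is Diophantine.

For every $n\in\Z$, the quotient $(T^n-1)/(T-1)$ lies in $R'$ and is congruent to $n$ modulo $T-1$. Using \eqref{eq:const} again, we obtain
\begin{align*}
n_1+n_2=n_3 &\iff T^{n_1}T^{n_2}=T^{n_3},\\
n_1n_2=n_3 &\iff (T^{n_1}-1)(T^{n_2}-1)\equiv (T-1)(T^{n_3}-1) \bmod (T-1)^3.
\end{align*}
By the DPRM theorem, $V$ is defined over $\Z$ by an existentially quantified system of equations of the forms $n_1=1$, $n_1+n_2=n_3$ and $n_1n_2=n_3$. Replace each integer variable by a variable ranging over the powers of $T$, and translate the equations as above.
\end{proof}

\section{Defining Division with Remainder}
\label{sec:rem}

\begin{notationassumptions}\hfill
\begin{itemize}
\item Let $p$ be an odd prime number such that the residue field of every prime in $\calS'$ embeds into $\Q_p$ (see Lemma \ref{le:embed}).
\item Let $c$ be a positive integer that is not a square modulo $p$.
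\item For $X=(X_0,X_1,X_2,X_3)$, let $\Nm(X)=X_0^2-cX_1^2-pX_2^2+cpX_3^2$. This is the norm form of the quaternion algebra $D$ over $\Q$ with $\mathbf i^2=c$, $\mathbf j^2=p$ and $\mathbf{ij}=-\mathbf{ji}$.
\end{itemize}
\end{notationassumptions}

The goal of this section is the following statement.

\begin{proposition}
\label{prop:rem}
Let $g,h\in\Z[T]$, with $h$ monic and $h(0)h(-1)\neq 0$, and let $r\in R'$. Then $r=\rem(g,h)$ if and only if there exist $w\in R'$ and $X\in (R')^4$ such that
\begin{align}
g&=wh+r, \label{eq:div}\\
\Nm(X)&=(Th)^2-c\bigl(1+8cp\,(T^3-T)\,r^2\bigr). \label{eq:norm}
\end{align}
\end{proposition}

The proof uses two lemmas. The first restricts the values of $\Nm$, and the second supplies values.

\begin{lemma}
\label{le:even}
The form $\Nm$ is anisotropic over $\Q$, so $D$ is a division algebra. If $X\in L^4$ is non-zero and $\qq\in\calS'$, then $\ord_\qq\Nm(X)$ is an even integer.
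\end{lemma}
\begin{proof}
For $(y,z)\neq(0,0)$ in $\Q_p^2$, the number $y^2-cz^2$ is non-zero of even $p$-adic order, because $c$ is not a square modulo $p$. Hence $\Nm(X)=(X_0^2-cX_1^2)-p(X_2^2-cX_3^2)$ is anisotropic over $\Q_p$, and so also over $\Q$ and over the residue field of $\qq$. Now let $X\in L^4$ be non-zero, and let $X_i$ be a coordinate of least order at $\qq$. Then $\Nm(X/X_i)$ has a non-zero residue at $\qq$, so $\ord_\qq\Nm(X)=2\ord_\qq X_i$.
\end{proof}

\begin{lemma}
\label{le:norm}
Let $G,H\in\Z[T]$, with $H$ monic and non-constant and $\deg G<2\deg H$. Then $H^2-c(1+8cp\,G)=\Nm(X)$ for some $X\in\Q[T]^4$.
\end{lemma}
\begin{proof}
Identify $\Q[T]^4$ with the ring $D[T]$, on which $\Nm$ is multiplicative. The given polynomial is monic, so it suffices to show that each of its monic irreducible factors $F\in\Q[T]$ is a norm. Let $\alpha$ be a root of $F$ and let $E=\Q(\alpha)$. Then $\alpha$ is an algebraic integer, and
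\begin{equation}
\label{eq:root}
H(\alpha)^2=c\bigl(1+8cp\,G(\alpha)\bigr).
\end{equation}

We first check that $\Nm$ is isotropic over every completion $E_v$. If $v$ is archimedean, then $c$ is a square in $E_v$ because $c>0$. If $v$ divides $2cp$, then $1+8cp\,G(\alpha)$ is a non-zero square in $E_v$ by Lemma \ref{le:local}(1), so $c$ is a square by \eqref{eq:root}. In both cases $\Nm(\sqrt c,1,0,0)=0$. At all other places Lemma \ref{le:local}(2) applies. By the Hasse--Minkowski theorem, $\Nm$ is isotropic over $E\cong\Q[T]/(F)$. In other words, there is a non-zero $X\in D[T]$ with $\deg X<\deg F$ and $F\mid\Nm(X)$.

Choose such an $X$ of least degree. Since $D$ is a division algebra, we may take $X$ monic. Write $F=YX+Z$ in $D[T]$ with $\deg Z<\deg X$. Then $\Nm(Z)\equiv\Nm(Y)\Nm(X)\equiv 0\bmod F$, so $Z=0$ by minimality, and $F^2=\Nm(Y)\Nm(X)$. Thus $\Nm(X)$ is a monic multiple of $F$ that divides $F^2$ and has degree $2\deg X<2\deg F$. As $F$ is irreducible, $\Nm(X)=F$.
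\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rem}]
Put $r_0=\rem(g,h)$ and $\pi=T^3-T$. Since
\[
\deg(\pi r_0^2)\leq 2\deg h+1<2\deg(Th),
\]
Lemma \ref{le:norm} applies with $H=Th$ and $G=\pi r_0^2$. So \eqref{eq:div} and \eqref{eq:norm} can be satisfied when $r=r_0$.

Conversely, suppose that they are satisfied for some $r\in R'$. Put $B=(Th)^2-c$, so that \eqref{eq:norm} reads $\Nm(X)=B-8c^2p\,\pi r^2$. By Lemma \ref{le:orders}, the orders of $\pi$ at $\qq_0$, $\qq_\infty$ and $\ttt_i$ are $\nu$, $-3\nu$ and $1$, all of them odd. If $\ord_\qq(\pi r^2)<\ord_\qq B$ for some $\qq\in\calS'$, then $\Nm(X)$ has odd order at $\qq$, contrary to Lemma \ref{le:even}. Hence $\ord_\qq(\pi r^2)\geq\ord_\qq B$ for all $\qq\in\calS'$. The same inequality holds for $r_0$, which also satisfies \eqref{eq:norm}, and therefore for $r-r_0$. By \eqref{eq:div} we have $r-r_0=hz$ with $z\in R'$. So
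\[
\ord_\qq(\pi h^2z^2)\geq\ord_\qq B\qquad\text{for all }\qq\in\calS'.
\]
We read this inequality at each prime of $\calS'$.
\begin{itemize}
\item At $\qq_\infty$, the elements $\pi$ and $B$ have the same orders as $T^3$ and $T^2h^2$. So $\ord_{\qq_\infty}(Tz^2)\geq 0$.
\item At $\qq_0$, the element $B$ has no pole, $\pi$ has the same order as $T$, and $h$ has order $0$ because $h(0)\neq0$. So $\ord_{\qq_0}(Tz^2)\geq 0$.
\item At $\ttt_i$, the element $B$ has no pole, and $h$ has order $0$ because $h(-1)\neq 0$. So $1+2\ord_{\ttt_i}z\geq 0$, which forces $\ord_{\ttt_i}z\geq 0$.
\end{itemize}
Thus $Tz^2\in R'$ has no poles at all and is a constant. If $z\neq 0$, this non-zero constant has odd order at $\qq_0$, which is impossible. Hence $z=0$ and $r=r_0$.
\end{proof}

\section{Coding Polynomials over $\Z$ by Five Integers}
\label{sec:codes}

We now show that remainders alone lead from the powers of $T$ to all of $\Z[T]$.

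\begin{definition}
A \emph{code} is a tuple $\gamma=(a,b,m,q,n)$ of non-negative integers with $a>0$ and with $q$ and $n$ odd. The polynomial with code $\gamma$ is
\[
P_\gamma=\rem\Bigl(\rem\Bigl(\sum_{j=0}^{m-1}T^{b+ja},\ T^q-1\Bigr),\ 1+T+\cdots+T^{n-1}\Bigr).
\]
\end{definition}

\begin{proposition}
\label{prop:codes}
Every $f\in\Z[T]$ is equal to $P_\gamma$ for some code $\gamma$.
\end{proposition}
\begin{proof}
Fix an odd $n\geq 3$ with $\deg f<n-1$. Let $\zeta$ be the class of $T$ in the ring $\Lambda=\Z[T]/(1+T+\cdots+T^{n-1})$, so that $\zeta^n=1$. Let $\Sigma\subseteq\Lambda$ be the set of all sums
\[
\sigma(m,\beta,\theta)=\sum_{j=0}^{m-1}\zeta^{\lfloor\beta+j\theta\rfloor},
\]
where $m\geq 0$ is an integer and $\beta,\theta$ are positive real numbers. We will show that $\Sigma=\Lambda$ by moving $\beta$ and $\theta$ so little that the existing terms do not change, and then appending new terms.

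Let $m,\beta,\theta$ and an integer $e$ be given. Let $q=(2n-1)^k$ with $k$ odd. Let $a$ be the least integer with $a\geq q\theta$ and $a\equiv n\bmod n(2n-1)$, and let $b$ be the least integer with $b\geq q\beta$ and $b\equiv e\bmod n$. Then $q$ is odd, $\gcd(a,q)=1$, and
\[
q\equiv -1,\qquad a\equiv 0,\qquad b\equiv e \pmod n .
\]
As $k$ grows, $b/q$ and $a/q$ tend to $\beta$ and $\theta$ from above. The floor function is continuous from the right, so we can fix $k$ so large that
\[
\sigma(m,b/q,a/q)=\sigma(m,\beta,\theta).
\]
Write $b+ja=q\lfloor(b+ja)/q\rfloor+\rho_j$, with $0\leq\rho_j<q$. Reducing modulo $n$ gives $\lfloor(b+ja)/q\rfloor\equiv\rho_j-e$. Hence
\begin{equation}
\label{eq:sigma}
\sigma(m',b/q,a/q)=\zeta^{-e}\sum_{j=0}^{m'-1}\zeta^{\rho_j}\qquad\text{for every } m'\geq 0.
\end{equation}
Since $\gcd(a,q)=1$, the numbers $\rho_m,\ldots,\rho_{m+q-1}$ are $0,\ldots,q-1$ in some order. Since $n$ divides $q+1$, we have $1+\zeta+\cdots+\zeta^{q-1}=-\zeta^{q}=-\zeta^{-1}$. Therefore
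\[
\sigma(m+q,b/q,a/q)=\sigma(m,\beta,\theta)-\zeta^{-e-1}.
\]
As $e$ was arbitrary, $\Sigma$ is closed under subtracting any power of $\zeta$. Adding one of $1,\zeta,\ldots,\zeta^{n-1}$ is the same as subtracting all the others, and $\Sigma$ contains the empty sum $0$. So $\Sigma=\Lambda$.

Now write the class of $f$ as $\sigma(m,\beta,\theta)$, and choose $q,a,b$ as above with $e=0$. By \eqref{eq:sigma}, the polynomial $f$ is congruent modulo $1+T+\cdots+T^{n-1}$ to
\[
\sum_{j=0}^{m-1}T^{\rho_j}=\rem\Bigl(\sum_{j=0}^{m-1}T^{b+ja},\ T^q-1\Bigr).
\]
Since $\deg f<n-1$, we conclude that $f=P_{(a,b,m,q,n)}$.
\end{proof}

The passage from a code to its polynomial is Diophantine.

\begin{lemma}
\label{le:graph}
The set $\{(T^\gamma,P_\gamma)\mid\gamma\text{ is a code}\}\subseteq(R')^6$ is Diophantine.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:powers}, the tuples $(T^\gamma,T^{b+ma})$, where $\gamma=(a,b,m,q,n)$ is a code, form a Diophantine set. The equations
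\[
(T^a-1)g=T^{b+ma}-T^b,\qquad (T-1)h=T^n-1
\]
force $g=\sum_{j=0}^{m-1}T^{b+ja}$ and $h=1+T+\cdots+T^{n-1}$. As $q$ and $n$ are odd, the monic polynomials $T^q-1$ and $h$ vanish neither at $0$ nor at $-1$. So the equations of Proposition \ref{prop:rem} express the condition $r=\rem(g,T^q-1)$. In particular they force $r\in\Z[T]$, and a second copy of them defines $\rem(r,h)=P_\gamma$.
\end{proof}

\section{Defining All C.E.\ Sets}
\label{sec:ce}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The extension $L/\Q(T)$ is finite, so there are $\omega_1,\ldots,\omega_d\in R$ whose $\Q(T)$-linear span contains $R$. Clearing denominators and applying Proposition \ref{prop:codes}, we find for every $\mathbf z=(z_1,\ldots,z_\ell)\in R^\ell$ a family of codes $\Gamma=(\gamma_0,(\gamma_{ij}))$ such that $P_{\gamma_0}\neq 0$ and
\begin{equation}
\label{eq:coords}
P_{\gamma_0}\,z_i=\sum_{j=1}^d P_{\gamma_{ij}}\,\omega_j,\qquad i=1,\ldots,\ell.
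\end{equation}

Let $W\subseteq R^\ell$ be c.e. Let $V\subseteq\Z^{5(1+\ell d)}$ be the set of families of codes $\Gamma$ such that $P_{\gamma_0}\neq 0$ and \eqref{eq:coords} holds for some $\mathbf z\in W$. The set $V$ is c.e., because $P_\gamma$ can be computed from $\gamma$ and the ring operations of $R'=R\oplus RT$ are computable. For each $\Gamma\in V$ the system \eqref{eq:coords} has only one solution $\mathbf z$, since $R'$ is a domain. Hence, for $\mathbf z\in R^\ell$,
\[
\mathbf z\in W\iff\text{\eqref{eq:coords} holds for some }\Gamma\in V.
\]
By Proposition \ref{prop:powers}, the tuples $T^\Gamma$ with $\Gamma\in V$ form a Diophantine set. By Lemma \ref{le:graph}, the polynomials in \eqref{eq:coords} are determined from $T^\Gamma$ by Diophantine conditions. Therefore $W$ is Diophantine over $R$.
\end{proof}

\section{Appendix}

Here we state the three classical theorems used above and prove two standard consequences of Hensel's Lemma.

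\subsection{Three classical theorems}

\begin{theorem}[DPRM; \cite{DPR}, \cite{Mat}]
Every c.e.\ subset of $\Z^\ell$ is Diophantine over $\Z$.
\end{theorem}

\begin{theorem}[Riemann--Roch; \cite{Sti}, Theorem 1.5.17]
Let $\DD$ be a divisor of a function field $K$ of genus $g_K$, and let $\calL(\DD)=\{y\in K^\times\mid \operatorname{div}(y)+\DD\geq 0\}\cup\{0\}$. If $\deg\DD\geq 2g_K-1$, then $\calL(\DD)$ has dimension $\deg\DD+1-g_K$ over the constant field of $K$.
\end{theorem}

\begin{theorem}[Hasse--Minkowski; \cite{OM}, Theorem 66:1]
A non-degenerate quadratic form over a number field $E$ is isotropic, that is, has a non-trivial zero, if it is isotropic over every completion of $E$.
\end{theorem}

\subsection{Consequences of Hensel's Lemma}

\begin{lemma}
\label{le:local}
Let $E_v$ be a non-archimedean completion of a number field, and let $\mm$ be the maximal ideal of its valuation ring.
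\begin{enumerate}
\item Every element of $1+4\mm$ is a non-zero square.
\item If the residue characteristic is odd, then a diagonal quadratic form in at least three variables whose coefficients are units is isotropic over $E_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $\mu\in\mm$, the polynomial $y^2+y-\mu$ has a simple root modulo $\mm$, and hence a root $y\in E_v$. Then $1+4\mu=(1+2y)^2$.

(2) Let $a_0,a_1,a_2$ be three of the coefficients. Each of $a_0+a_1y^2$ and $-a_2z^2$ takes more than half of all values in the residue field, so they agree modulo $\mm$ for some integral $y,z$. Then $t=1$ is a simple root of $a_0t^2+a_1y^2+a_2z^2$ modulo $\mm$, and it lifts to a non-zero root in $E_v$.
\end{proof}

\begin{lemma}
\label{le:embed}
Given finitely many number fields, there is an odd prime $p$ such that all of them embed into $\Q_p$.
\end{lemma}
\begin{proof}
Embed the fields into one number field $\Q(\alpha)$, where $\alpha$ is an algebraic integer with minimal polynomial $f$. A non-constant integer polynomial has roots modulo infinitely many primes. Choose such a prime $p$ for $f$ that is odd and does not divide the discriminant of $f$. The root modulo $p$ is then simple and lifts to $\Q_p$.
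\end{proof}

\end{document}
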